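# Short proofs for the indicated domination game

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brešar, Bujtás, Iršič, Rall and Tuza introduced the indicated domination number $\gamma_{\rm i}$ and proved four theorems about it, on powers of paths, trees, grids, and graphs with $\gamma_{\rm i}=n-\delta$. We give simpler proofs of all four at full strength. For powers of paths, each player follows a single halving rule. This also closes the factor-two gap between the known bounds and gives $\gamma_{\rm i}(P_n^k)\sim n\log_2k/(2k)$ as $k\to\infty$ and $n/k\to\infty$. Trees and grids follow from one pass through a matching, which also handles grids of every dimension. The extremal theorem follows from the pigeonhole principle.

## 1. Introduction

Graphs are finite, simple and nonempty. We write $N(v)$ and $N[v]$ for open and closed neighbourhoods, $\alpha$ for the independence number, and $\square$ for the Cartesian product. A vertex $v$ *dominates* the vertices of $N[v]$. The graph $P_n^k$ has vertices $1,\dots,n$, and two distinct vertices are adjacent if they differ by at most $k$. Logarithms have base 2.

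In each round of the *indicated domination game*, Dominator indicates a vertex $v$ that no previously selected vertex dominates, and Staller selects a vertex of $N[v]$. The game ends when every vertex is dominated. No vertex can be selected twice, so the number of rounds equals the number of selected vertices. Dominator minimizes this number and Staller maximizes it. Its value under optimal play is $\gamma_{\rm i}(G)$.

### Known results

The paper [1] that introduced the game proves the following four theorems (numbered 6.1, 5.2, 5.4 and 4.1 there). It does not designate one as its main theorem, so we treat all four.

**Theorem A.** *Let $n\ge k\ge2$ and $L=\lceil\log(k+1)\rceil$. Then*
$$(L+1)\left\lfloor\frac n{4k}\right\rfloor\le\gamma_{\rm i}(P_n^k)\le\frac{L+2}{2k+2}\,n+L+2 .$$
*In particular, $\gamma_{\rm i}(P_n^k)=\Theta\big(\frac{\log k}{k}\,n\big)$ as $n\to\infty$.*

**Theorem B.** *Every tree $T$ satisfies $\gamma_{\rm i}(T)=\alpha(T)$.*

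**Theorem C.** *For all $r,s\ge1$, we have $\gamma_{\rm i}(P_r\,\square\,P_s)=\alpha(P_r\,\square\,P_s)=\lceil rs/2\rceil$.*

**Theorem D.** *Let $G$ have minimum degree $\delta$ and order $n\ge2\delta+2$. Then $\gamma_{\rm i}(G)=n-\delta$ if and only if $G$ has a spanning subgraph $K_{\delta,n-\delta}$ whose part of size $n-\delta$ is independent in $G$.*

I know of no earlier proofs of these theorems other than those in [1]. Yu, Romaniello, Liu and Hao [3] recently showed that the Heawood graph has $\gamma_{\rm i}=8$ and $\alpha=7$. Thus Theorems B and C do not extend to all bipartite graphs.

### What is new

Let $\ell(u)=\lceil\log(u+1)\rceil$. This is the number of binary digits of $u$, with $\ell(0)=0$. We derive Theorem A from a stronger statement.

**Theorem 1.** *For all positive integers $n,k,z$,*
$$\ell(z)\left\lfloor\frac n{2k+z}\right\rfloor\le\gamma_{\rm i}(P_n^k)\le\ell(2k+1)\left\lceil\frac n{2k+1}\right\rceil .$$
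*Consequently, if $k\to\infty$ and $n/k\to\infty$, then*
$$\gamma_{\rm i}(P_n^k)=\Big(\frac12+o(1)\Big)\frac{n\log k}{k}.$$

Theorem A only places this constant between $1/4$ and $1/2$. The ideas of halving and of protecting the middle of a block come from [1]. For Dominator, we remove the whole first phase of that proof, its adaptive partition into gaps and intervals, and its averaging argument. For Staller, one rule replaces the special opening move, the interval invariant and the three cases.

Theorems B and C have a common proof. Given a matching $M$, call an edge outside $M$ a *rung* if it lies on a 4-cycle containing two edges of $M$. Call $M$ *good* if deleting all rungs from the graph leaves a forest.

**Theorem 2.** *If a bipartite graph $G$ of order $n$ has a good matching $M$, then $\gamma_{\rm i}(G)\le n-|M|$.*

The idea of indicating a vertex of a wholly undominated pair comes from the grid proof in [1]. Our simplification is to do this only in one colour class, in a topological order. This removes the case analysis for trees and the separate strategy for the extra column of an odd grid. It also extends Theorem C to every dimension.

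Finally, we prove Theorem D with one injection, in place of the degree counting around a hypothetical edge in [1].

The only result used without proof is König's theorem, in the following form: a bipartite graph of order $n$ with a maximum matching $M$ has $\alpha=n-|M|$. As in [1], it is needed for trees.

## 2. Powers of paths

The function $\ell$ is nondecreasing, and $\ell(u)$ is the number of steps $u\mapsto\lfloor u/2\rfloor$ needed to reach $0$.

**Proof of Theorem 1.**

*Upper bound.* Cut the vertices into $\lceil n/(2k+1)\rceil$ blocks of at most $2k+1$ consecutive vertices. Dominator finishes the blocks one at a time. While the current block has $u\ge1$ undominated vertices, he indicates a median $v$ of these vertices.

Suppose Staller selects $x$. The interval $[x-k,x+k]$ contains $v$. It is too long to lie strictly inside the block, so it also contains an end of the block. Hence $v$ and everything on one side of $v$ in the block are now dominated, and at most $\lfloor u/2\rfloor$ undominated vertices remain there. So each block takes at most $\ell(2k+1)$ rounds.

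*Lower bound.* Fix $\lfloor n/(2k+z)\rfloor$ disjoint blocks of $2k+z$ consecutive vertices. Call the middle $z$ vertices of a block its *core*. Core vertices can be dominated only from within their own block.

If the indicated vertex $v$ lies in no block, Staller selects $v$. If it lies in a block $[a,b]$, she considers the two legal replies
$$p=\max(v-k,\,a),\qquad q=\min(v+k,\,b),$$
both in that block. At most one core vertex is dominated by both. Indeed, each of $a$ and $b$ dominates only one core vertex, while $v-k$ and $v+k$ dominate only $v$ in common.

So if the core has $u$ undominated vertices, one of the two replies leaves at least $\lceil(u-1)/2\rceil=\lfloor u/2\rfloor$ of them undominated. Staller selects that reply. Each block therefore receives at least $\ell(z)$ selections.

*Asymptotics.* Take $z=\lceil k/\log k\rceil$. As $k\to\infty$, we have $2k+z\sim2k$ and $\ell(z)\sim\ell(2k+1)\sim\log k$. If also $n/k\to\infty$, both bounds are asymptotic to $n\log k/(2k)$. ∎

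**Proof of Theorem A.** Take $z=2k$. Since $\ell(2k)=\ell(2k+1)=L+1$, Theorem 1 gives
$$(L+1)\left\lfloor\frac n{4k}\right\rfloor\le\gamma_{\rm i}(P_n^k)\le\frac{L+1}{2k+1}\,n+L+1 .$$
Moreover $\frac{L+1}{2k+1}\le\frac{L+2}{2k+2}$, because $L\le2k$. For $n\ge4k$, both bounds are within absolute constant factors of $n\log k/k$. ∎

## 3. Trees and grids

We use two elementary observations, both also used in [1]. Let $G$ have order $n$. At any moment of the game, call a vertex *spare* if it is dominated but has not been selected.

**(I)** *$\gamma_{\rm i}(G)\ge\alpha(G)$.*

A maximum independent set is dominating, so Staller can always select from it. None of its vertices dominates another, so all of them are eventually selected.

**(II)** *If at some moment there are at least $t$ spare vertices, then the game lasts at most $n-t$ rounds in total.*

If $s$ rounds have been played, at most $n-s-t$ vertices are undominated. Each further round dominates at least one of them.

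**Proof of Theorem 2.** Let $F$ be the forest left after deleting the rungs. It contains $M$. Write $M=\{a_1b_1,\dots,a_mb_m\}$, with all $b_i$ in the same colour class of $G$.

For $i\ne j$, draw an arrow $j\to i$ if $b_ja_i$ is an edge of $F$. A directed cycle of arrows, together with the corresponding edges of $M$, would give a cycle in $F$. So we may number $M$ so that every arrow goes from a smaller index to a larger one. Every edge $b_ja_i$ of $G$ with $i<j$ is then a rung, and its 4-cycle must be $a_ib_ia_jb_j$. Thus
$$i<j\ \text{ and }\ b_ja_i\in E(G)\quad\Longrightarrow\quad b_ia_j\in E(G).\tag{$*$}$$

Dominator makes one pass through $M$:

> At step $j=1,\dots,m$, indicate $b_j$ if both $a_j$ and $b_j$ are undominated. Otherwise skip the step.

We claim that no edge of $M$ has both ends selected during the pass. Suppose that $a_i$ and $b_i$ are both selected. The vertices $b_1,\dots,b_m$ are pairwise nonadjacent, so $b_i$ is selected at step $i$. Just before that step $a_i$ was undominated, so $a_i$ is selected at some step $j>i$. Then $b_ja_i$ is an edge, and by $(*)$ the vertex $b_i$ already dominates $a_j$. So step $j$ is skipped, a contradiction.

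After the pass, every edge of $M$ has a dominated end. If neither end is selected, that end is spare. If exactly one end is selected, the other is spare. Hence there are at least $m$ spare vertices, and (II) finishes the proof. ∎

**Proof of Theorem B.** Every matching in a tree is good. Applying Theorem 2 to a maximum matching $M$ gives $\gamma_{\rm i}(T)\le n-|M|=\alpha(T)$. Equality follows from (I). ∎

**Proof of Theorem C.** Draw the grid with $r$ columns and $s$ rows. Match column 1 to column 2 by horizontal edges, column 3 to column 4, and so on. If $r$ is odd, add a maximum matching of the last column. The resulting matching has $\lfloor rs/2\rfloor$ edges.

Every vertical edge outside the last column is a rung. The rows together with the last column form a tree, so the matching is good. By Theorem 2, $\gamma_{\rm i}\le\lceil rs/2\rceil$. The larger colour class and (I) give $\lceil rs/2\rceil\le\alpha\le\gamma_{\rm i}$. ∎

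The same construction gives more.

**Corollary 3.** *A graph $G$ of order $n$ satisfies $\gamma_{\rm i}(G)=\alpha(G)=\lceil n/2\rceil$ in each of the following cases:*

1. *$G=P_r\,\square\,H$, where $r$ is even and $H$ is any bipartite graph;*
2. *$G$ is a Cartesian product of any number of paths.*

**Proof.** As above, it suffices to find a good matching that misses at most one vertex.

For bipartite $H$, view $P_r\,\square\,H$ as consecutive copies $H_1,\dots,H_r$ of $H$. Match $H_1$ to $H_2$, then $H_3$ to $H_4$, and so on. All edges inside these paired copies are rungs. If $r$ is even, the matching is perfect and deleting the rungs leaves disjoint paths. This proves case 1.

If $r$ is odd, suppose that $H$ has a good matching missing at most one vertex, and add that matching in $H_r$. Its rungs remain rungs in the product. All other edges of the product that are not rungs lie in a graph consisting of a forest in $H_r$ with a pendant path at each vertex. This graph is a forest, so the combined matching is good, and it misses at most one vertex. Case 2 now follows by induction on the number of factors, starting from $H=K_1$. ∎

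## 4. The extremal theorem

The proof considers replies that dominate exactly one new vertex, as does [1]. Such replies are also counted, for regular graphs, in [3, Section 2].

**Proof of Theorem D.** After the first round there are at least $\delta$ spare vertices, so $\gamma_{\rm i}(G)\le n-\delta$ by (II). If $G$ has an independent set of size $n-\delta$, equality follows from (I).

Conversely, fix a strategy of Staller that guarantees $n-\delta$ rounds, and let $x$ be her reply to some first indication. By (II), $|N(x)|=\delta$. Put $R=V(G)\setminus N[x]$, so that $|R|=n-\delta-1>\delta$.

For $w\in R$, let $f(w)$ be her reply if $w$ is indicated second. She needs $|R|$ rounds after the first, so
$$N[f(w)]\cap R=\{w\}.$$
Thus $f$ is injective and never takes the value $x$. If $f(w)\notin N(x)$, then $f(w)\in R$, which forces $f(w)=w$. Therefore
$$f(w)\notin N(x)\quad\Longrightarrow\quad w\text{ has no neighbour in }R.\tag{$**$}$$

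Since $|R|>|N(x)|$, some $y\in R$ has $f(y)\notin N(x)$. By $(**)$ we have $N(y)\subseteq N(x)$, and the minimum degree gives $N(y)=N(x)$. For every other $w\in R$, the reply $f(w)$ does not dominate $y$, so $f(w)\notin N(x)$ as well.

By $(**)$, the set $R\cup\{x\}$ is independent. It has $n-\delta$ vertices, each of degree at least $\delta$, so each is adjacent to all of the remaining $\delta$ vertices. ∎
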